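# Tame Isometric Embeddings of Locally Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a locally symmetric space of noncompact type, with its Killing metric, is isometric to a submanifold of Euclidean space definable in an o-minimal structure if and only if it has finite volume. The embedding can be taken proper, of any prescribed finite smoothness, and definable in $\mathbb R_{\rm an,exp}$. Orbifolds are allowed. This proves the tame embedding conjecture of Grimm, Prieto and van Vliet for all such spaces of finite volume, a statement they left open even for the modular curve. It also follows that Hodge metrics are induced by definable maps to Euclidean space.

## 1. Introduction

The realization of Riemannian manifolds inside Euclidean space is a classical problem, solved by Nash for smooth metrics [18] and by Nash, Greene, Jacobowitz and Gromov for analytic ones [19, 11, 14]. For a noncompact manifold these constructions, like Blanuša's explicit embedding of the hyperbolic plane [2], wind infinitely often. For hyperbolic spaces, complicated behavior is unavoidable [7].

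Sets definable in an o-minimal structure, called *tame* sets, cannot behave in this way. Arithmetic quotients of symmetric spaces are basic objects of tame geometry, since Bakker, Klingler and Tsimerman gave them a definable structure for which period maps are definable [1]. However, a definable metric need not be induced by a definable embedding.

Recently, Grimm, Prieto and van Vliet asked which tame Riemannian manifolds have tame isometric embeddings, and conjectured that the moduli spaces of quantum gravity do [12]; see also [13, 21]. Many standard examples of these moduli spaces are quotients $\Gamma\backslash G/K$. They noted that the compact analytic case follows from the analytic Nash theorem, and they embedded a fundamental domain of $\mathrm{SL}_2(\mathbb Z)$ in a pseudosphere. For the modular curve itself, and for other Fuchsian quotients, they stated the existence of a tame embedding as an expectation.

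In this paper we settle the question for locally symmetric spaces of noncompact type, in every dimension and rank: a tame isometric embedding exists precisely when the volume is finite. The construction has three ingredients. First, we extend the analytic Nash theorem to a class of piecewise analytic metrics that admits partitions of unity. Second, we split off the unbounded directions with a smoothed projection onto the Weyl chamber. Third, we embed the collapsing nilmanifolds of the cusps in cones. What remains is a positive definite metric on a compact set, so no iteration is needed at infinity.

Section 2 treats compact spaces. Section 3 states the criterion, proves its necessity, and constructs the unbounded coordinates. The embedding is assembled in Section 4, and Section 5 discusses consequences.

## 2. Tame maps and spline metrics

A set or map is *tame* if it is definable in some o-minimal expansion of the real field. *Definable*, without qualification, refers to the o-minimal structure $\mathbb R_{\rm an,exp}$; see [6]. For a map $u$ into a Euclidean space, $|du|^2$ denotes the pullback of the Euclidean metric. We will use two classical results.

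* Every real analytic manifold has a proper analytic embedding in a Euclidean space [9].
* Every real analytic Riemannian manifold has an analytic isometric embedding in a Euclidean space [19, 11, 14]. We call this the *analytic Nash theorem*.

The first lemma is a form of Nash's twist.

**Lemma 1.** *For every $L$ and $\delta>0$ there is an injective analytic map $\psi:\mathbb R^L\to\mathbb R^{4L}$ such that, for any map $u$ into $\mathbb R^L$, the map $u^\delta:=\psi\circ u$ has norm $\delta$ and satisfies*
$$|d(\chi u^\delta)|^2=\chi^2|du|^2+\delta^2d\chi^2 \tag{1}$$
*wherever $u$ and the function $\chi$ are $C^1$.*

*Moreover, let $\chi_a$ be finitely many nonnegative $C^1$ functions with $\sum\chi_a^2=1$. Suppose $u_a$ is defined and injective near $\operatorname{supp}\chi_a$, with $|du_a|^2=g-\delta^2\sum_b d\chi_b^2$. Then $u=(\chi_au_a^\delta)_a$, with each block extended by zero, is injective and $|du|^2=g$.*

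*Proof.* Apply to each coordinate the injective curve $x\mapsto\rho\,(e^{iax},e^{i\sqrt2ax})$, where $2L\rho^2=\delta^2$ and $3a^2\rho^2=1$. This gives an isometric map $\psi$ into the sphere of radius $\delta$, and (1) follows. Summing (1) over $a$ gives $|du|^2=g$. Finally, $u(x)$ determines each $\chi_a(x)$, and hence determines $u_a(x)$ whenever $\chi_a(x)>0$. ∎

Throughout the paper we fix an integer $m\ge4$ and write $y_+^m=\max(y,0)^m$, componentwise for vectors. Let $U$ be open in an analytic manifold. A $C^1$ map $y:U\to\mathbb R^l$ is *presented* if
$$E\big(x,y(x),y(x)_+^m\big)=0$$
for an $\mathbb R^l$-valued analytic map $E$, defined near the graph of $(y,y^m_+)$, such that $\eta\mapsto E(x,\eta,\eta_+^m)$ has invertible derivative at $\eta=y(x)$. We call a function a *spline* if it is locally a component of a presented map. This is the usual notion of implicit definability, applied to $y_+^m$ and the analytic functions.

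By the implicit function theorem, splines are $C^{m-1}$ and locally subanalytic. They are therefore definable on compact subanalytic subsets of their domains. Concatenating systems of equations shows that finitely many splines locally have a common presentation, that compositions of spline maps are splines, and that the inverse of a spline diffeomorphism is a spline. Analytic functions are splines. So are the $C^{m-1}$ piecewise polynomials of degree $m$ in one variable with finitely many knots.

A *spline tensor* is a symmetric tensor that is locally a finite sum $\sum a\,db\,dc$ with $a,b,c$ splines. It is a *spline metric* if it is positive definite.

**Theorem 2.** *Let $K$ be a compact subset of an analytic manifold $Y$, and let $g$ be a spline metric near $K$. Then there is an injective spline map $u$, defined near $K$, with $|du|^2=g$.*

*Proof.* Suppose first that near $K$ we have $g=\sum a\,db\,dc$, where all $a,b,c$ are components of a single presented map $y$. Use coordinates $(x,y,v)$ on $Y\times\mathbb R^{2l}$, and put $\sigma(x)=(x,y(x),y(x)_+^m)$. Then $g=\sigma^*G_0$ for an analytic tensor $G_0$. The analytic tensors
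$$G_1=\sum_j\big(dv_j^2-m^2y_j^{m-2}v_j\,dy_j^2\big),$$
$$G_2=|dE|^2+\sum_j\Big(v_j\,(dv_j-my_j^{m-1}dy_j)^2+(v_j-y_j^m)^2dv_j^2\Big)$$
both pull back to zero under $\sigma$.

Let $\Sigma$ be the compact set of unit vectors, for an auxiliary metric on $Y\times\mathbb R^{2l}$, based at points of $\sigma(K)$. We have $G_2\ge0$ on $\Sigma$. If $G_2(\xi)=0$, then $\xi$ is annihilated by $dE$, and by
$$\nu_j:=dv_j-m(y_j)_+^{m-1}dy_j$$
for every $j$ with $y_j\ne0$. In that case $G_1(\xi)=\sum_{y_j=0}\nu_j(\xi)^2\ge0$. If $G_1(\xi)=0$ as well, then $\xi$ is annihilated by $dE$ and all the $\nu_j$. By the invertibility assumption, $\xi$ is then tangent to the image of $\sigma$, so $G_0(\xi)>0$.

By compactness, $G_0+C_1G_1>0$ on $\Sigma\cap\{G_2=0\}$ for large $C_1$. Then $G=G_0+C_1G_1+C_2G_2>0$ on $\Sigma$ for large $C_2$. Thus $G$ is an analytic metric near $\sigma(K)$, and $\sigma^*G=g$. We obtain $u$ by composing $\sigma$ with an analytic isometric embedding of $G$.

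In general, embed $Y$ properly and analytically in a Euclidean space. Cover $K$ by finitely many sets $\{b_a>0\}$, where $b_a=\varepsilon_a^2-|x-x_a|^2$, such that $g$ has the above form near each $\{b_a\ge0\}$. Near $K$, the functions
$$\chi_a=(b_a)_+^m\Big(\sum_{a'}(b_{a'})_+^{2m}\Big)^{-1/2}$$
are components of a single presented map. For small $\delta$, the first case therefore applies to $g-\delta^2\sum d\chi_a^2$ near each set $K\cap\{b_a\ge0\}$. Lemma 1 glues the resulting maps. ∎

The next lemma will allow us to descend from finite covers.

**Lemma 3.** *Let $F\subset O(V)$ be a finite group. There is a continuous, proper, definable, $F$-invariant map $\Psi$ from $V$ to a Euclidean space that separates orbits. On the set of points with trivial stabilizer, $\Psi$ is $C^{m-1}$ and isometric.*

*Proof.* We use induction on $|F|$, the trivial group being clear. Taking the identity on the fixed subspace, we may assume $V^F=0$. Then each point of the unit sphere $S$ has a proper stabilizer.

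Choose finitely many closed caps $C_a\subset S$, whose centers have stabilizers $F_a$, such that $\varphi C_a\cap C_a=\emptyset$ for $\varphi\notin F_a$ and the interiors of the sets $FC_a$ cover $S$. Summing truncated powers over $F$ and normalizing gives invariant splines $\chi_a\geq 0$, supported in $FC_a$, with $\sum\chi_a^2=1$.

For small $\delta$, Theorem 2 embeds the invariant metric $g_S-\delta^2\sum d\chi_a^2$ by a map $u$. Replacing $u$ by $|F|^{-1/2}(u\circ\varphi)_{\varphi\in F}$, we may assume that $u$ is equivariant for a faithful orthogonal representation. Being injective, it preserves stabilizers.

Let $\Psi_a$ be given by induction for the action of $F_a$ on the target of $u$. Extend $\Psi_a\circ u$ invariantly from a neighborhood of $C_a$ to one of $FC_a$, and glue these maps as in Lemma 1. The result is a continuous definable invariant map $w$ on $S$. It separates orbits, and induces $g_S$ at points with trivial stabilizer. By (1) with $\delta=1$, the map $\Psi(x)=|x|\,w^1(x/|x|)$, with $\Psi(0)=0$, has the required properties. ∎

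## 3. Tame embeddability

Let $X$ be a symmetric space of noncompact type, with the metric $g$ defined by the Killing form. Let $\Gamma$ be a discrete group of isometries of $X$, and put $M=\Gamma\backslash X$. We write $M^\circ$ for the open set of orbits with trivial stabilizer. It has full measure, and equals $M$ when $\Gamma$ is torsion-free. Siegel sets are recalled in Section 3.2.

### 3.1. A criterion for the existence of tame embeddings

**Theorem 4.** *The manifold $M^\circ$ has a $C^3$ isometric embedding in a Euclidean space with tame image if and only if $M$ has finite volume.*

*In that case, for every $m\ge4$ there is a proper continuous injection $f:M\to\mathbb R^L$ that is a $C^{m-1}$ isometric embedding on $M^\circ$. Its lift to $X$ is definable on every Siegel set, and $f(M)$ and $f(M^\circ)$ are definable.*

We prove necessity here. The proof of the converse is completed in Section 4.

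*Proof of Theorem 4, "$\Longrightarrow$".* Let $A$ be the image and $d$ its dimension. Let $\nu(x)$ be the matrix of the orthogonal projection onto $T_xA$. The map $\nu$ is tame and bounded. Hence its image has finite $d$-dimensional measure, and the number of isolated points of its fibers is uniformly bounded [6, 22]. The area formula gives
$$\int_A\operatorname{Jac}\nu<\infty .$$

It now suffices to bound $\operatorname{Jac}\nu$ from below. We have $|d\nu(e)|^2=2|\mathrm{II}(e,\cdot)|^2$, where $\mathrm{II}$ is the second fundamental form. Choose an orthonormal basis $e_i$ diagonalizing this quadratic form, and put $\sigma_i=|\mathrm{II}(e_i,\cdot)|$. Then $\operatorname{Jac}\nu=2^{d/2}\prod\sigma_i$. By the Gauss equation, the sectional curvatures of the coordinate planes satisfy $|K_{ij}|\le2\sigma_i\sigma_j$.

Since $K_{ij}\le0$ and $\mathrm{Ric}=-g/2$, the matrix $(-2K_{ij})$, with zero diagonal, is doubly stochastic. By Birkhoff's theorem it is a convex combination of permutation matrices. So some permutation $\pi$ satisfies $-2K_{i\pi(i)}\ge1/d!$ for all $i$. Multiplying the inequalities $4\sigma_i\sigma_{\pi(i)}\ge1/d!$ gives $\prod\sigma_i^2\ge(4\,d!)^{-d}$. ∎

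### 3.2. Coordinates near the cusps

From here until the last step of Section 4, $\Gamma$ is a neat arithmetic subgroup of a connected semisimple $\mathbb Q$-group $G$ with symmetric space $X$, or a neat lattice of real rank one. We state the facts we need for the arithmetic case, where "parabolic" means "rational parabolic".

Let $\mathfrak a$ be the Lie algebra of a maximal $\mathbb Q$-split torus, identified with its dual by the Killing form. Let $\alpha_1,\dots,\alpha_k$ be the simple roots, so that $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$. Let $\varpi_i$ be the dual basis. For $I\subset\{1,\dots,k\}$ there is an orthogonal decomposition
$$\mathfrak a=\mathfrak a_I\oplus\mathfrak a^I,\qquad \mathfrak a_I=\operatorname{span}\{\varpi_i:i\in I\},\quad \mathfrak a^I=\operatorname{span}\{\alpha_j:j\notin I\}.$$
A parabolic has *type* $I$ if the simple roots of its Levi factor are the $\alpha_j$ with $j\notin I$. Thus $G$ has type $\emptyset$. A minimal parabolic $P$ lies in a unique parabolic $P_I$ of type $I$, and $P_I=\bigcap_{i\in I}P_{\{i\}}$. There are finitely many $\Gamma$-classes of parabolics.

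For $Q$ of type $I$, with unipotent radical $N_Q$, horospherical coordinates $(n,z,H_Q)$ identify $X$ with $N_Q\times X_Q\times\mathfrak a_I$; see [5, Chapter III]. They are analytic and definable. Put $t_i=e^{-\langle\alpha_i,H_Q\rangle}$ for $i\in I$. The weights $\beta$ of $\mathfrak a_I$ on $\operatorname{Lie}N_Q=\bigoplus\mathfrak n_\beta$ are nonnegative integer combinations of the $\alpha_i$ with $i\in I$. So $t^\beta:=e^{-\langle\beta,H_Q\rangle}$ is a monomial in $t$. By [4, §4],
$$g=|dH_Q|^2+g_Q+\sum_\beta t^{2\beta}h_\beta . \tag{2}$$
Here $g_Q$ is the metric of $X_Q$, and $h_\beta$ is a positive definite quadratic form in the $\mathfrak n_\beta$-component of $n^{-1}dn$, depending analytically on $z$.

The group $\Gamma_Q=\Gamma\cap Q$ acts on $N_Q\times X_Q$ and preserves $H_Q$, $g_Q$ and each $h_\beta$. Its subgroup $\Gamma\cap N_Q$ is cocompact in $N_Q$. By neatness, $\Gamma_Q/(\Gamma\cap N_Q)$ acts freely and properly on $X_Q$.

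Adding a constant to $H_Q$ only rescales the $h_\beta$. For maximal parabolics we choose these constants so that $H_{\gamma Q\gamma^{-1}}(\gamma x)=H_Q(x)$ for $\gamma\in\Gamma$. For general $Q$ and $i\in I$, we require $\langle\varpi_i,H_Q\rangle$ to agree with the corresponding function for the parabolic of type $\{i\}$ containing $Q$. Then, for minimal $P\subset Q$,
$$H_P=H_Q+H_P^Q(z),\qquad H_P^Q:X_Q\to\mathfrak a^I .$$

A *Siegel set* for a minimal parabolic $P$ is defined by requiring $(n,z)$ to lie in a compact semialgebraic subset of $N_P\times X_P$, and all $\langle\alpha_i,H_P\rangle$ to be at least a given constant. Each Siegel set meets only finitely many $\Gamma$-translates of any other.

Reduction theory [3, §§12–15], in the form due to Harder [15], provides constants $r_0<r_1$ with the following properties. Say that $P$ *reduces* $x$ if $\langle\alpha_i,H_P(x)\rangle>r_0$ for all $i$.

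* **(R1)** There are finitely many Siegel sets $\mathfrak S_P$, on each of which all $\langle\alpha_i,H_P\rangle\ge r_0+1$, whose $\Gamma$-translates cover $X$.
* **(R2)** If $P$ and $P'$ reduce $x$ and $\langle\alpha_i,H_P(x)\rangle>r_1$, then $P_{\{i\}}=P'_{\{i\}}$.

After adding the same multiple of $\sum\varpi_i$ to all the $H_P$, we may assume that $r_1<-\max_j|\alpha_j|^2$.

For a neat lattice of real rank one the same statements hold with $k\le1$, by [8]. The proper parabolics are then the stabilizers of cusps, each such $X_Q$ is a point, $\Gamma_Q\subset N_Q$, and the weights are $\alpha_1$ and possibly $2\alpha_1$.

### 3.3. Finding the unbounded coordinates

The vector $H_P(x)$ depends on the choice of a reducing $P$. Projecting onto a deep chamber removes this ambiguity, as in the canonical filtrations of reduction theory [15, 10]. We need a smooth version of the projection, and use a proximal map in the sense of Moreau [17].

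Fix a piecewise polynomial spline $p$ with $0\le p'\le1$, with $p(w)=0$ for $w\le-1$ and $p(w)=w$ for $w\ge1$. For instance, convolve $w_+$ with an even B-spline. The function $q(w)=p(w)-w$ is nonnegative and nonincreasing, and $q(-1)=1$.

**Lemma 5.** *For every $H\in\mathfrak a$, the equations*
$$\Pi H=H+\sum_jq(w_j)\alpha_j,\qquad \langle\alpha_j,\Pi H\rangle=p(w_j)\quad(1\le j\le k) \tag{3}$$
*have a unique solution $(\Pi H,w)\in\mathfrak a\times\mathbb R^k$. The map $\Pi$ is a semialgebraic spline with the following properties.*

1. *$|\Pi H-\Pi H'|^2\le\langle H-H',\Pi H-\Pi H'\rangle$. In particular, $\Pi$ is $1$-Lipschitz.*
2. *If $\langle\alpha_j,H\rangle\le r_1$, then $\langle\alpha_j,\Pi H\rangle=0$.*
3. *Let $\Pi^I$ be the analogous map of $\mathfrak a^I$, formed with the roots $\alpha_j$, $j\notin I$. Write $H=H_I+H^I$ with $H_I\in\mathfrak a_I$ and $H^I\in\mathfrak a^I$. If one of the vectors $\Pi H$ and $H_I+\Pi^IH^I$ has inner product greater than $1$ with every $\alpha_i$, $i\in I$, then the two are equal.*
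4. *If $\langle\alpha_j,H\rangle\ge r_0$ for all $j$, then $|H|\le C(1+|\Pi H|)$ for a constant $C$.*

*Proof.* Let $A$ be the Gram matrix of the $\alpha_j$. Eliminating $\Pi H$ from (3) gives
$$\langle\alpha_j,H\rangle=p(w_j)-\sum_lA_{jl}\,q(w_l). \tag{4}$$
The derivative of the right-hand side is $\Delta+A(1-\Delta)$, where $\Delta$ is diagonal with entries in $[0,1]$. If such a matrix kills $\xi$, then pairing with $(1-\Delta)\xi$ gives $(1-\Delta)\xi=0$. Hence $\Delta\xi=0$ too, and $\xi=0$. These matrices form a compact set, so their inverses are uniformly bounded. By Hadamard's global inverse function theorem, (4) defines a diffeomorphism $w\mapsto H$. It is a semialgebraic spline, and therefore so is $\Pi$.

Property 1 follows from (3) and the inequalities $\big(q(w_j)-q(w_j')\big)\big(p(w_j)-p(w'_j)\big)\le0$.

For property 2, if $w_j>-1$, then (4) gives $\langle\alpha_j,H\rangle\ge-|\alpha_j|^2>r_1$.

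For property 3, note that $p(w_i)>1$ means $w_i>1$, and then $q(w_i)=0$. In the first case, $\Pi H-H_I$ therefore solves the equations defining $\Pi^IH^I$. In the second case, $H_I+\Pi^IH^I$ solves (3) when we put $w_i=\langle\alpha_i,H_I+\Pi^IH^I\rangle$ for $i\in I$.

For property 4, we have
$$|\Pi H-H|^2=\sum_jq(w_j)\langle\alpha_j,\Pi H-H\rangle\le C'(1+|\Pi H|)\sum_jq(w_j),$$
and $\sum q(w_j)\le C''|\Pi H-H|$ because the $\alpha_j$ are linearly independent. ∎

**Lemma 6.** *The formula $\mu(x)=\Pi H_P(x)$, where $P$ is any minimal parabolic reducing $x$, defines a $\Gamma$-invariant spline map $\mu:X\to\mathfrak a$. It satisfies $|d\mu|^2\le g$, is definable on each $\mathfrak S_P$, and is proper on $M$.*

*Proof.* Let $P$ and $P'$ reduce $x$. Put $H=H_P(x)$, $H'=H_{P'}(x)$ and $J=\{j:P_{\{j\}}\ne P'_{\{j\}}\}$. The vector $H-H'$ is orthogonal to $\varpi_i$ for $i\notin J$, so it lies in the span of the $\alpha_j$ with $j\in J$. By (R2) and property 2, both $\Pi H$ and $\Pi H'$ are orthogonal to that span. Property 1 now gives $\Pi H=\Pi H'$.

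Being reduced by $P$ is an open condition, so $\mu$ is a spline. It is invariant by our normalization of the $H_P$. The inequality follows from (2) and property 1. On $\mathfrak S_P$ we have $\mu=\Pi\circ H_P$, which is definable. Properness follows from (R1) and property 4. ∎

Put $s_i=e^{-\langle\alpha_i,\mu\rangle}\in(0,1]$, and define $\Gamma$-invariant sets $K_I\subset\Omega_I\subset X$ by
$$\Omega_I=\{s_i<e^{-1}\text{ for }i\in I\},\qquad K_I=\{s_i\le\tfrac14\text{ for }i\in I,\ \ s_j\ge\tfrac18\text{ for }j\notin I\}.$$

**Lemma 7.** *Let $I\subset\{1,\dots,k\}$.*

*(a) For $x\in\Omega_I$, the parabolic $Q(x):=P_I$ does not depend on the choice of $P$ reducing $x$. It is locally constant and $\Gamma$-equivariant.*

*(b) For each $Q$ of type $I$, there are a $\Gamma_Q$-invariant open set $Z_Q\subset X_Q$ and a $\Gamma_Q$-invariant spline $\lambda:Z_Q\to\mathfrak a^I$ with $|d\lambda|^2\le g_Q$. Every $x\in\Omega_I$ with $Q(x)=Q$ satisfies $z\in Z_Q$ and*
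$$\mu=H_Q+\lambda(z). \tag{5}$$

*(c) On $\mathfrak S_P\cap K_I$, the coordinates $(n,z,t)$ of $Q=P_I$ stay in a compact subset of $N_Q\times Z_Q\times\mathbb R^I$.*

*Proof.* (a) For $i\in I$ we have $\langle\alpha_i,\mu(x)\rangle>1$. By property 2, $\langle\alpha_i,H_P(x)\rangle>r_1$, so (R2) applies.

(b) Let $Z_Q$ consist of those $z$ for which some minimal $P\subset Q$ satisfies $\langle\alpha_j,H_P^Q(z)\rangle>r_0$ for all $j\notin I$. Put $\lambda(z)=\Pi^IH_P^Q(z)$. When all $t_i$ are small, locally uniformly in $z$, this $P$ reduces the point $(n,z,t)$, and property 3 gives (5) there. Hence $\lambda$ is independent of $P$, and it inherits invariance and the bound on its differential from $\mu$. If $x\in\Omega_I$ and $Q(x)=Q$, then any $P$ reducing $x$ lies in $Q$. So $z\in Z_Q$, and property 3 gives (5) again.

(c) On $K_I$ we have $0\le\langle\alpha_j,\lambda\rangle\le\log8$ for $j\notin I$, so $\lambda$ is bounded. Therefore $t_i=s_ie^{\langle\alpha_i,\lambda\rangle}$ is bounded. By property 4 for $\Pi^I$, so is $H_P^Q(z)$. The point $(n,z)$ depends continuously on $H_P^Q(z)$ and on the $N_P\times X_P$-coordinate of $x$, so it stays in a compact set. The inequalities $\langle\alpha_j,H_P^Q(z)\rangle\ge r_0+1$ persist on the closure, which therefore lies over $Z_Q$. ∎

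## 4. Constructing the embedding

The tensor $g-|d\mu|^2$ vanishes in the unbounded directions. We first shorten $\mu$ slightly, to leave room in those directions. For $\kappa>0$ put
$$\Lambda=\mu+\kappa\sum_js_j^2\alpha_j .$$
Since $\langle\alpha_j,d\mu\rangle=-ds_j/s_j$, we have
$$|d\mu|^2-|d\Lambda|^2=4\kappa\sum_jds_j^2-4\kappa^2\Big|\sum_js_j\,ds_j\,\alpha_j\Big|^2. \tag{6}$$
Fix $\kappa$ so small that the right-hand side, as a tensor in the variables $s$, is positive definite on the closed cube $[0,1]^k$.

Choose a spline $\theta:\mathbb R\to[0,\pi/2]$ equal to $0$ on $(-\infty,\frac18]$ and to $\pi/2$ on $[\frac14,\infty)$. Put
$$\chi_I=\prod_{i\in I}\cos\theta(s_i)\prod_{j\notin I}\sin\theta(s_j).$$
Then $\sum_I\chi_I^2=1$, and $\chi_I$ is supported in $K_I$. Let $D$ be the right-hand side of (6) minus $\delta^2\sum d\chi_I^2$. Fix $\delta>0$ so small that $D$ is a spline metric near $[0,1]^k$. On $X$ we then have
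$$g':=g-|d\Lambda|^2-\delta^2\sum_Id\chi_I^2=g-|d\mu|^2+s^*D. \tag{7}$$

**Lemma 8.** *For each $I$ there is an injective spline map $u_I$, defined near $\Gamma\backslash K_I$, with $|du_I|^2=g'$. Its lift is bounded and definable on each set $\mathfrak S_P\cap K_I$.*

*Proof.* By Lemma 7(a), $\Gamma\backslash\Omega_I$ is a finite disjoint union of the open sets $\Gamma_Q\backslash\{x\in\Omega_I:Q(x)=Q\}$. It suffices to treat one $Q$, since an extra locally constant coordinate separates the pieces.

*Step 1: the base.* By (2), (5) and (7),
$$g'=g_B+\sum_\beta t^{2\beta}h_\beta,\qquad g_B:=\big(g_Q-|d\lambda|^2\big)+s^*D,$$
where
$$s_i=t_ie^{-\langle\alpha_i,\lambda(z)\rangle}\quad(i\in I),\qquad s_j=e^{-\langle\alpha_j,\lambda(z)\rangle}\quad(j\notin I).$$
Let $B\subset(\Gamma_Q\backslash Z_Q)\times\mathbb R^I$ be the closure of the set of pairs $(z,t)$ coming from points of $K_I$ with $Q(x)=Q$. It is compact by (R1) and Lemma 7(c). The formulas above define $g_B$ as a spline tensor near $B$, including the points where some $t_i$ vanish.

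Both summands of $g_B$ are positive semidefinite. Suppose both vanish on a tangent vector. Then $ds_j=0$ on it for $j\notin I$, so $d\lambda=0$. The first summand then forces its $z$-component to vanish, and $ds_i=0$ gives $dt_i=0$. Hence $g_B$ is a spline metric near $B$. If $I=\emptyset$, Theorem 2 finishes the proof, so assume $I\ne\emptyset$.

*Step 2: the fibers.* Order the weights by comparing their coefficients. Adjoin an index $\beta_0$, equal to twice the sum of all the weights, and set $h_{\beta_0}=0$. For each index $\beta$, let $N^\beta\subset N_Q$ be the connected subgroup with Lie algebra $\bigoplus_{\beta'\not\le\beta}\mathfrak n_{\beta'}$.

This subgroup is normal in $Q$. It is therefore independent of the choice of Levi subgroup, and so is defined over $\mathbb Q$. In the rank one case it is trivial or the commutator subgroup. In either case it meets $\Gamma$ cocompactly. Thus
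$$Y_\beta=\Gamma_Q\backslash\big((N_Q/N^\beta)\times X_Q\big)$$
is an analytic manifold, and for $\varepsilon>0$ the tensor
$$\hat h_\beta=h_\beta+\varepsilon^2\Big(g_Q+\sum_{\beta'<\beta}h_{\beta'}\Big)$$
is an analytic metric on it. The analytic Nash theorem and Lemma 1 give an injective analytic map $v_\beta$ on $Y_\beta$ with $|v_\beta|=\varepsilon$ and $|dv_\beta|^2=\hat h_\beta$.

Define polynomials $c_\beta(t,\varepsilon)$ by descending induction from
$$c_{\beta'}+\varepsilon^2\sum_{\beta>\beta'}t^{2(\beta-\beta')}c_\beta=1 .$$
They equal $1$ when $\varepsilon=0$. So for small $\varepsilon$, the functions $\ell_\beta=t^\beta\sqrt{c_\beta}$ are analytic near $B$, and are $C^1$-bounded on $B$ uniformly in $\varepsilon$. By (1) and the definition of the $c_\beta$,
$$\sum_\beta|d(\ell_\beta v_\beta)|^2=\sum_\beta t^{2\beta}h_\beta+\varepsilon^2\sum_\beta\big(d\ell_\beta^2+\ell_\beta^2g_Q\big). \tag{8}$$

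*Step 3: absorbing the error.* The last term of (8) is an analytic tensor on the base, of size $O(\varepsilon^2)$ on $B$. Fix $\varepsilon$ so small that $g_B$ minus this term is positive definite on $B$. Theorem 2 embeds this difference by a spline $u_B$ defined near $B$. Then
$$u_I=\big(u_B,(\ell_\beta v_\beta)_\beta\big)$$
satisfies $|du_I|^2=g'$.

The block $u_B$ determines $t$, and hence the positive number $\ell_{\beta_0}$. The block $\ell_{\beta_0}v_{\beta_0}$ then determines a point of $Y_{\beta_0}=\Gamma_Q\backslash(N_Q\times X_Q)$. So $u_I$ is injective. Finally, $u_I$ is a spline in $(n,z,t)$ near the compact sets of Lemma 7(c). This gives boundedness and definability. ∎

*Proof of Theorem 4, "$\Longleftarrow$".* Suppose first that $\Gamma$ is as in Section 3.2, and put
$$f=\big(\Lambda,(\chi_Iu_I^\delta)_I\big).$$
By Lemmas 1 and 8 and by (7), $f$ is an injective spline on $M$ with $|df|^2=g$. It is proper because $\mu$ is proper and $\Lambda-\mu$ is bounded. On each $\mathfrak S_P$ the analytic map $\psi$ of Lemma 1 is evaluated only on a bounded set, so $f$ is definable there. Any Siegel set is covered by finitely many translates of the $\mathfrak S_P$, so $f$ is definable on it too.

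Now let $\Gamma$ be any lattice. We use the decomposition into irreducible lattices, the existence of neat subgroups [20], and Margulis' theorem that irreducible lattices of real rank at least two are arithmetic [16]. They give a subgroup $\Gamma_0\subset\Gamma$ of finite index $e$ that is a product of groups as in Section 3.2. The Siegel sets of $\Gamma$ are, by definition, the products of Siegel sets of the factors. Let $f_0$ be the product of the embeddings just constructed, and put
$$f_1=e^{-1/2}\,(f_0\circ\gamma)_{\gamma\in\Gamma_0\backslash\Gamma}.$$

This map is isometric. It is equivariant for a permutation representation of $\Gamma$ with finite image $F$. Elements of $\Gamma$ commensurate $\Gamma_0$, so they permute the factors, respect their rational structures or cusps, and carry Siegel sets into Siegel sets. Hence $f_1$ is definable on Siegel sets.

If $f_1(x')\in Ff_1(x)$, then $f_0(x')=f_0(\gamma x)$ for some $\gamma\in\Gamma$, so $x'\in\Gamma x$. Suppose next that $x$ has trivial stabilizer and that $\gamma$ fixes $f_1(x)$. Then $\gamma_1\gamma x\in\Gamma_0\gamma_1x$ for every $\gamma_1\in\Gamma$. Hence $\gamma$ fixes every coset $\Gamma_0\gamma_1$, and so is trivial in $F$.

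With $\Psi$ from Lemma 3, the map $f=\Psi\circ f_1$ therefore descends to a proper injection of $M$ that is $C^{m-1}$ and isometric on $M^\circ$.

Finally, $M$ is the image of a finite union of Siegel sets, and only finitely many elements of $\Gamma$ have a fixed point in this union. Therefore $f(M)$ and $f(M^\circ)$ are definable. ∎

**Example 1.** The mechanism is visible in a cusp of a hyperbolic surface. With $t=1/y$ and curvature normalized to $-1$, the metric is $dt^2/t^2+t^2dx^2$, where $x\in\mathbb R/\mathbb Z$. For $1/\varepsilon\in2\pi\mathbb Z$, the map
$$\big(-\log t+\kappa t^2,\ \varepsilon t\,e^{ix/\varepsilon}\big)$$
induces all of this metric except $(4\kappa-4\kappa^2t^2-\varepsilon^2)\,dt^2$. For $\varepsilon^2<4\kappa$, this remainder is analytic and positive across $t=0$.

## 5. Consequences

### 5.1. An observation on Hodge metrics

Let $S$ be a smooth complex quasi-projective variety carrying a polarized variation of integral Hodge structure. After passing to a finite étale cover, it has a period map $\Phi:S\to\Gamma\backslash\mathcal D$ with $\Gamma$ neat and arithmetic. The *Hodge metric* is the pullback under $\Phi$ of the invariant metric defined by the Killing form. It is positive definite where $\Phi$ is an immersion.

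**Corollary 9.** *For every $m\ge4$, the Hodge metric equals $|du|^2$ for a definable $C^{m-1}$ map $u:S\to\mathbb R^L$.*

*Proof.* The projection $\pi:\Gamma\backslash\mathcal D\to\Gamma\backslash X$ is isometric on horizontal vectors, and $\Phi$ is horizontal. By [1], the map $\pi\circ\Phi$ is definable for the structure on $\Gamma\backslash X$ given by Siegel sets. Take $u=f\circ\pi\circ\Phi$. ∎

### 5.2. Comparison with earlier results

Theorem 4 covers the modular curve with its two cone points, and every Fuchsian quotient of finite area, as expected in [12]. It also covers the spaces of lattices, the Siegel modular varieties, the Narain spaces
$$O(p,q;\mathbb Z)\backslash O(p,q)/\big(O(p)\times O(q)\big),\qquad p+q\ge3,$$
and the arithmetic quotients of the exceptional symmetric spaces that occur in maximal supergravity. Constant rescalings, products and additional Euclidean factors are clearly allowed.

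In the other direction, [12] shows that a tamely embedded manifold has at most Euclidean volume growth. For locally symmetric spaces the true obstruction is stronger. For example, the infinite cyclic cover of a closed fibered hyperbolic $3$-manifold, associated with the fibration, has linear volume growth and finite topological type. By Theorem 4 it has no tame $C^3$ isometric embedding.

## 6. Conclusion

We have shown that finite volume is the exact condition for a locally symmetric space of noncompact type, with its Killing metric, to have a tame isometric embedding. The structure $\mathbb R_{\rm an,exp}$ always suffices.

The conjecture of [12] also concerns moduli spaces that are not locally symmetric. Corollary 9 applies to the Hodge metric of Calabi–Yau moduli spaces, but we have not treated their Weil–Petersson metric in general. A criterion for arbitrary tame metrics also remains open. Finally, our proof gives no bound on the dimension $L$, and we do not know whether the embedding can be made real analytic.
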